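# The error term in the counting function for the zeros of $\zeta^{(k)}(s)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Riemann Hypothesis, we prove that for each fixed $k\ge1$ the number of zeros of $\zeta^{(k)}(s)$ with $0<\Im s\le T$ is
$$N_k(T)=\frac{T}{2\pi}\log\frac{T}{4\pi e}+S(T)+O\big(\sqrt{\log T\log\log T}\big),$$
where $\pi S(T)=\arg\zeta(\frac12+iT)$. The implied constant may be taken to be $\frac1{2\sqrt2\,\pi}+o(1)$ for every $k$. The best previous bound for this remainder was $O_k(\log T/\log\log T)$.

## 1. Introduction

Let $N(T)$ and $N_k(T)$ count the zeros of $\zeta$ and $\zeta^{(k)}$ with $0<\Im s\le T$, with multiplicity. Taking $S(T)$ to be right-continuous, write
$$N(T)=\frac T{2\pi}\log\frac T{2\pi e}+S(T)+O(1),\qquad N_k(T)=\frac T{2\pi}\log\frac T{4\pi e}+E_k(T).$$

### Previous results

On the Riemann Hypothesis (RH), Littlewood [10] proved that $S(T)\ll\log T/\log\log T$. The sharpest known form of this is
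$$|S(T)|\le\frac14\frac{\log T}{\log\log T}+O\Big(\frac{\log T}{(\log\log T)^2}\Big).\tag{1.1}$$
The constant is due to Carneiro, Chandee and Milinovich [3], and the error term to Carneiro, Chirre and Milinovich [4]. Farmer, Gonek and Hughes [6] conjecture that
$$\limsup_{T\to\infty}\frac{S(T)}{\sqrt{\log T\log\log T}}=\frac1{\sqrt2\,\pi}.\tag{1.2}$$

Berndt [2] proved that $E_k(T)\ll_k\log T$. On RH, Akatsuka [1] (for $k=1$) and Suriajaya [12] (for all $k$) saved a factor $\sqrt{\log\log T}$. To my knowledge, the best results to date are those of Ge [7] for $k=1$ and of Ge and Suriajaya [8] for all $k$. They show that RH implies
$$E_k(T)\ll_k\frac{\log T}{\log\log T},\tag{1.3}$$
with an unspecified constant. They also show that if, in addition, $S(T)\ll\Phi(T)$ for an increasing $\Phi$ with $\log\log T\ll\Phi(T)\ll\log T$, then
$$E_k(T)\ll_k\max\big\{\Phi(2T),\ \sqrt{\log T}\,\log\log T\big\}.\tag{1.4}$$
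Ge [7] expects that in fact $E_1(T)\ll\Phi(T)$. The bound (1.4) does not give this when $\Phi$ has the size predicted by (1.2).

### New results

We compare the two counting functions directly. Put
$$D_k(T)=N_k(T)-N(T)+\frac{T\log2}{2\pi}=E_k(T)-S(T)+O(1).$$
On RH, the results above give only $D_k(T)\ll_k\log T/\log\log T$. We save almost a square root.

**Theorem 1.** *Assume RH and fix $k\ge1$. As $T\to\infty$,*
$$|D_k(T)|\le\Big(\frac1{2\sqrt2\,\pi}+o(1)\Big)\sqrt{\log T\log\log T}.$$

On most of every unit interval, $D_k$ is much smaller still.

**Theorem 2.** *Assume RH and fix $k\ge1$. For all large $T$ and all $V>0$,*
$$\operatorname{meas}\{t\in[T,T+1]:|D_k(t)|>V\}\ll_k\frac{\log\log T}{V}.$$
*Moreover, $\int_T^{T+1}|D_k(t)|\,dt\ll_k(\log\log T)^2$.*

**Corollary 3.** *Assume RH and fix $k\ge1$.*

(a) *We have*
$$|E_k(T)|\le\frac14\frac{\log T}{\log\log T}+O_k\Big(\frac{\log T}{(\log\log T)^2}\Big).$$

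(b) *If $\Phi(T)\gg\sqrt{\log T\log\log T}$, then $E_k(T)\ll\Phi(T)$ if and only if $S(T)\ll\Phi(T)$.*

(c) *If (1.2) holds, then*
$$\frac1{2\sqrt2\,\pi}\le\limsup_{T\to\infty}\frac{E_k(T)}{\sqrt{\log T\log\log T}}\le\frac3{2\sqrt2\,\pi}.$$

(d) *We have*
$$E_k(T)=\Omega_\pm\bigg(\sqrt{\frac{\log T\,\log\log\log T}{\log\log T}}\bigg).$$

Part (b) confirms Ge's expectation for all $k$ and all $\Phi$ down to and including the conjectured maximal order of $S$. We do not lower the order of magnitude in (1.3) itself. Theorem 1 shows that doing so, for any one $k$, is equivalent to lowering the order in Littlewood's bound.

### Method and credit

We express $D_k(T)$ as a sum over the zeros $\rho=\beta+i\gamma$ of $\zeta^{(k)}$ near $\frac12+iT$. This sum is dominated by $\sum(\beta-\frac12)/|\rho-\frac12-iT|$. Cauchy–Schwarz reduces the problem to bounding $\sum(\beta-\frac12)$ and a Poisson-type sum. The main point is Lemma 6, which bounds the Poisson-type sum however densely the zeros of $\zeta$ cluster. Lemma 7 supplies the constant.

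The negativity of $\Re\,\zeta^{(j+1)}/\zeta^{(j)}$ to the left of the critical line goes back to Levinson and Montgomery [9], and (2.7) below is a local upper-bound form of their asymptotic for $\sum(\beta-\frac12)$. The quotient $\zeta^{(k)}/\zeta$ was used in [1, 12]. The Poisson sum over zeros of $\zeta'$ was studied by Zhang [13] and used in [7, 8]. Zhang's evaluation of it at the zeros of $\zeta$ motivated Lemma 6.

## 2. Preliminaries

From now on we assume RH, fix $k$, and take $T$ large. Implied constants may depend on $k$. Put
$$L=\log T,\qquad\lambda=L/2,\qquad\ell=\log\log T.$$

We use two known facts about $\zeta^{(j)}$. By Spira [11], its zeros sufficiently far to the left consist of exactly one real zero in each interval $(-2n-1,-2n+1)$. By Levinson and Montgomery [9, Corollary to Theorem 7], RH implies that it has only finitely many non-real zeros with $\Re s<\frac12$.

Fix a constant $X\ge4$ such that, for $\Re s\ge X/2$,
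$$|\zeta(s)-1|\le\tfrac12,\qquad\big|(-\log2)^{-j}2^s\zeta^{(j)}(s)-1\big|\le\tfrac12\quad(1\le j\le k+1).\tag{2.1}$$
We use the local variable $z=x+iy$ and its reflection $z^*=-\bar z$. Set
$$f_j(z)=\zeta^{(j)}(\tfrac12+iT+z),\qquad g_j=\frac{f_j'}{f_j}=\frac{f_{j+1}}{f_j},\qquad Q=\frac{f_k}{f_0}=g_0\cdots g_{k-1}.$$
For $0\le j\le k$, let $Z_j$ be the multiset of zeros $a=b+ic$ of $f_j$ with $b\ge0$. Then $b\le X/2$ by (2.1), and $b=0$ on $Z_0$ by RH.

The following lemma is standard; compare [8].

**Lemma 4.** *For $0\le j\le k$, $|x|\le2X$ and $|y|\le T/2$,*
$$g_j(z)=-\lambda+\sum_{a\in Z_j}\frac1{z-a}+O(1),$$
*where terms coming from conjugate zeros of $\zeta^{(j)}$ are paired.*

*Proof.* Let $s=\frac12+iT+z$. The function $(s-1)^{j+1}\zeta^{(j)}(s)$ is entire of order one, so Hadamard's theorem gives
$$g_j(z)=\sum_{\rho\ne0}\Big(\frac1{s-\rho}+\frac1\rho\Big)+O(1),$$
summed over the zeros of $\zeta^{(j)}$. Apart from finitely many, the zeros with $\Re\rho<\frac12$ are $-2n+O(1)$, one for each $n$. Replacing such a zero by $-2n$ changes its term by $O(n^{-2})$. These zeros therefore contribute
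$$-\frac12\frac{\Gamma'}{\Gamma}\Big(1+\frac s2\Big)+O(1)=-\lambda+O(1).$$
Over the remaining zeros, the paired sum $\sum1/\rho=\sum\Re\rho/|\rho|^2$ converges. ∎

In the rest of this section, $0<x\le X$ and $|y|\le T/2$. Define sums of nonnegative terms
$$R_j(z)=\sum_{a\in Z_j}\frac{x+b}{|z^*-a|^2},\qquad K_j(z)=\sum_{a\in Z_j}\frac{b}{|z^*-a|^2},\qquad U_j(z)=\sum_{a\in Z_j}\log\Big|\frac{z^*-a}{z-a}\Big|.$$
Here $U_0=0$, and $U_j=+\infty$ at zeros of $f_j$. Since $|z^*-a|^2-|z-a|^2=4bx$ and $-\log(1-u)\ge u$, we have
$$K_j\le R_j,\qquad2xK_j\le U_j.\tag{2.2}$$
Lemma 4 gives
$$-\Re g_j(z^*)=\lambda+R_j(z)+O(1),\tag{2.3}$$
$$g_j(z)+\overline{g_j(z^*)}=-2\lambda+\sum_{a\in Z_j}\Big(\frac1{z-a}-\frac1{z-a^*}\Big)+O(1).\tag{2.4}$$
It also shows that $g_j$ is holomorphic with negative real part in the region $-2X\le\Re z<0$, $|\Im z|\le T/2$.

Integrate Lemma 4 from $z^*$ to $z$ and take real parts, using continuity if the segment meets a zero. This gives
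$$\log|f_j(z^*)/f_j(z)|=2\lambda x+U_j(z)+O(x).$$
Hence
$$U_{j+1}(z)-U_j(z)=\log\Big|\frac{g_j(z^*)}{g_j(z)}\Big|+O(x),\qquad|Q(z)|\asymp|Q(z^*)|\,e^{-U_k(z)},\tag{2.5}$$
where the first formula holds for $j<k$ and $f_j(z)\ne0$.

At $z_1=X+iy$ we have $g_j(z_1)=O(1)$ by (2.1). Taking real parts in Lemma 4 gives $\sum_{Z_j}|z_1-a|^{-2}\asymp L$. In particular $R_k(X)\gg L$. Also $|z_1-a|\le(1+2X/x)|z^*-a|$, so Lemma 4 gives $g_j(z^*)-g_j(z_1)\ll L/x$. Together with (2.3), this yields
$$L\ll|g_j(z^*)|\ll L/x.\tag{2.6}$$

Finally, $|Q(X)|\asymp1$, so (2.5) and (2.6) give $U_k(X)\le k\ell+O(1)$. By (2.2),
$$\sum_{a\in Z_k}\frac b{1+c^2}\ll\ell.\tag{2.7}$$

## 3. A formula for $D_k$

Call $T$ *regular* if it is not the ordinate of a zero of $\zeta\,\zeta^{(k)}$.

**Lemma 5.** *For regular $T$,*
$$D_k(T)=-\frac1\pi\sum_{a\in Z_k,\ |c|\le1}\arctan\frac bc+O(\ell).$$

*Proof.* Apply the argument principle to $\zeta^{(k)}/\zeta$ on the rectangle $|\Re s-\frac12|\le X$, $T_0\le\Im s\le T$, where $T_0$ is a large regular constant. The total change of argument is $2\pi(N_k(T)-N(T))+O(1)$.

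The bottom side contributes $O(1)$. By (2.1), the right side contributes $-T\log2+O(1)$. On the left side, and on the left half of the top side, $\zeta^{(k)}/\zeta$ is a product of $k$ functions with negative real part. Each of these two pieces therefore contributes $O(1)$. We may thus reverse the sign of the contribution of the second piece, and obtain
$$2\pi D_k(T)=-\Im\int_0^X\Big(\frac{Q'}Q(x)+\overline{\frac{Q'}Q(-x)}\Big)dx+O(1).$$

Now $Q'/Q=g_k-g_0$, and the sum in (2.4) vanishes for $j=0$. Hence $2\pi D_k(T)=-\sum_{a\in Z_k}\theta_a+O(1)$, where
$$\theta_a=\int_0^X\Big(\frac c{(x-b)^2+c^2}-\frac c{(x+b)^2+c^2}\Big)dx=2\arctan\frac bc-\int_{X-b}^{X+b}\frac{c\,du}{u^2+c^2}.$$
The first expression shows that $\theta_a\ll b/|c|^3$, which we use for $|c|>1$. The second shows that $\theta_a=2\arctan(b/c)+O(b)$, which we use for $|c|\le1$. The lemma follows from (2.7). ∎

## 4. The key inequality

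**Lemma 6.** *Fix $0<\eta<1$. There is a constant $A=A(k,\eta)$ such that, for all large regular $T$ and every finite submultiset $\mathcal F\subset Z_k$,*
$$\sum_{a\in\mathcal F}\frac b{|a|}\le A+\Big((1+2\eta)\,\lambda\sum_{a\in\mathcal F}b\Big)^{1/2}.$$

*Proof.* Take $A$ large in terms of $k$ and $\eta$, and then $T$ large in terms of $A$. Implied constants in this proof do not depend on $A$.

The function $xR_k(x)$ is continuous on $(0,X]$. It tends to $0$ as $x\to0$, because $0\notin Z_k$, and it is $\gg L$ at $x=X$. So we can fix $x\in(0,X)$ with
$$xR_k(x)=A.$$
We claim that
$$K_k(x)\le(1+2\eta)\lambda.\tag{4.1}$$

Put $\tau=\lambda x/A$. If $\tau\ge1/(1+2\eta)$, then $K_k(x)\le R_k(x)=\lambda/\tau$, and (4.1) holds.

Suppose now that $\tau<1/(1+2\eta)$. We prove by induction that
$$U_j(x)\le13j\tau/\eta\qquad(0\le j\le k).\tag{4.2}$$
Since $x=\tau A/\lambda$, each error $O(x)$ below is at most $\tau$ in absolute value.

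We first bound $|g_j(-x)|$ from below. The function $-g_j$ has positive real part on the disc $|z+x|<x$. Carathéodory's inequality therefore gives $|g_j'(-x)/g_j(-x)|\le2/x$. Since $g_{j+1}-g_j=g_j'/g_j$, it follows from (2.3) that
$$x|g_j(-x)|\ge x|g_k(-x)|-2k\ge A(1+\tau)-O(1)\qquad(0\le j\le k).\tag{4.3}$$

The case $j=0$ of (4.2) holds because $U_0=0$. Assume (4.2) for some $j<k$. In particular, $f_j(x)\ne0$. For $a\in Z_j$,
$$x\Big|\frac1{x-a}-\frac1{x-a^*}\Big|=\frac{2bx}{|x-a|\,|x+a|}=\sinh\Big(\log\Big|\frac{x+a}{x-a}\Big|\Big).$$
The function $\sinh$ is superadditive and convex on $[0,\infty)$, and $\tau<1$. So the sum of these quantities over $Z_j$ is at most $\sinh U_j(x)\le\tau\sinh(13k/\eta)$. By (2.4) and (4.3), for large $A$,
$$q:=\bigg|1+\frac{g_j(x)}{\overline{g_j(-x)}}\bigg|\le\frac{\tau\big(2A+1+\sinh(13k/\eta)\big)}{A(1+\tau)-O(1)}\le\Big(1+\frac\eta2\Big)\frac{2\tau}{1+\tau}.$$
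Thus $q\le3\tau$. Since $2\tau/(1+\tau)\le1/(1+\eta)$, we also have $1-q\ge\eta/4$. Therefore $g_j(x)\ne0$, and
$$\log\Big|\frac{g_j(-x)}{g_j(x)}\Big|\le-\log(1-q)\le\frac q{1-q}\le\frac{12\tau}\eta.$$
By (2.5), $U_{j+1}(x)\le U_j(x)+13\tau/\eta$. This proves (4.2). Now (2.2) gives
$$K_k(x)\le\frac{U_k(x)}{2x}\le\frac{13k}{2\eta A}\,\lambda\le\lambda,$$
so (4.1) holds in this case too.

To finish, note that $b/|a|\le(b+x)/|a+x|$ and $|a+x|-|a|\le x$. Hence
$$\frac b{|a|}=\frac b{|a+x|}+\frac b{|a|}\cdot\frac{|a+x|-|a|}{|a+x|}\le\frac b{|a+x|}+\frac{x(b+x)}{|a+x|^2}.$$
Sum over $\mathcal F$. The last terms contribute at most $xR_k(x)=A$. By Cauchy–Schwarz, the terms $b/|a+x|$ contribute at most $\big(K_k(x)\sum_{\mathcal F}b\big)^{1/2}$. Now apply (4.1). ∎

Let
$$\delta=L^{-1/4},\qquad M=\sum_{a\in Z_k,\ |a|\le\delta}b.$$
In Lemma 5, use
$$|\arctan(b/c)|=\arcsin(b/|a|)\le\frac\pi2\cdot\frac b{|a|}.$$
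By (2.7), the zeros with $|a|>\delta$ contribute $O(\ell/\delta)$. Applying Lemma 6 to the others gives, for regular $T$,
$$|D_k(T)|\le\tfrac12\sqrt{(1+2\eta)\lambda M}+O_\eta(L^{1/4}\ell).\tag{4.4}$$
Since $M\ll\ell$ by (2.7), this already proves that $D_k(T)\ll\sqrt{L\ell}$.

## 5. The constant

**Lemma 7.** *As $T\to\infty$, we have $M\le(\pi^{-2}+o(1))\,\ell$.*

The idea is that a large $M$ forces $\zeta^{(k)}/\zeta$ to be tiny near $\frac12+iT$. Then $\zeta'/\zeta$ is very close to a rational function there, which it cannot be in the half-plane $\Re s>1$.

*Proof.* Fix $w\in(\frac12,1)$ and a compact interval $I\subset(\frac12,w)$ of positive length. Implied constants may depend on $w$ and $I$. Put
$$r=1/\ell,\qquad\mathcal C=\{z:|z|=r,\ x>0\},\qquad\varepsilon(z)=L^{k+1}e^{-2Mx/r^2}.$$
Let $\mathcal C'=\{z\in\mathcal C:\varepsilon(z)\le1\}$. Since $M\ll\ell$, we have $x\gg r^2$ on $\mathcal C'$. Thus $\mathcal C'$ is either empty or a compact subarc with midpoint $r$.

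**Step 1: $Q$ is small on $\mathcal C'$.** For $z\in\mathcal C$, (2.2) gives
$$U_k(z)\ge\frac{2Mx}{(r+\delta)^2}\ge\frac{2Mx}{r^2}-O(1).$$
By (2.5) and (2.6), $|Q(z)|\ll(L/x)^ke^{-2Mx/r^2}$. Hence $|Q(z)|\le\varepsilon(z)$ on $\mathcal C'$ for large $T$.

**Step 2: approximation by a polynomial.** Let $f$ be a positive constant multiple of $f_0$, and let $p$ be the Taylor polynomial of $f$ at $r$ of degree at most $k-1$. By RH, $f(r)\ne0$, so $p\neq0$. Choose the multiple so that the coefficients of $p$, in powers of $z$, have absolute values summing to $1$. For $z\in\mathcal C'$,
$$f(z)-p(z)=\frac1{(k-1)!}\int_r^z(z-v)^{k-1}Q(v)f(v)\,dv,$$
where we integrate along $\mathcal C'$. On this path, $|Q(v)|\le\varepsilon(v)\le\varepsilon(z)\le1$. Hence $m=\max_{\mathcal C'}|f|$ satisfies $m\le1+2rm$, and so $m\le2$.

It follows that $f-p\ll\varepsilon$ on $\mathcal C'$. Also $f'-p'\ll\varepsilon$ there: for $k\ge2$ differentiate the formula, and for $k=1$ use $f'-p'=Qf$. Therefore
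$$pg_0-p'=(p-f)g_0+(f'-p')\ll\varepsilon\,(1+|g_0|)\qquad\text{on }\mathcal C'.\tag{5.1}$$

**Step 3: an auxiliary function.** Define
$$B(z)=\frac{p(z)g_0(z)-p'(z)}{(1+z)^k\,\overline{g_0(z^*)}}\qquad(0<x\le w,\ |y|\le\ell).$$
This function is holomorphic. By (2.4) and (2.6), both $L$ and $|g_0(z)|$ are $O(|g_0(z^*)|)$. We claim that:

1. $B\ll1$ throughout the region;
2. $B\ll\varepsilon$ on $\mathcal C$;
3. $B\ll1/L$ on the side $x=w$;
4. $|B(x_1)|\gg1/L$ for some $x_1\in I$.

Property 1 holds because $p,p'\ll|1+z|^k$. Property 2 follows from (5.1) on $\mathcal C'$, and from Property 1 on the rest of $\mathcal C$. Property 3 holds because $\zeta'/\zeta$ is bounded on the line $\Re s=\frac12+w>1$.

For Property 4, by (2.6) it suffices to show that $\max_I|pg_0-p'|\gg1$. Suppose instead that this maximum tends to $0$ along a sequence $T\to\infty$. Pass to a subsequence along which $p\to p_\infty\ne0$ and $n^{-iT}\to\chi(n)$ for every $n$, where $|\chi(n)|=1$. Then, for $\Re z>\frac12$,
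$$g_0(z)\to g_\infty(z)=-\sum_{n\ge2}\Lambda(n)\chi(n)n^{-1/2-z}.$$
We get $p_\infty g_\infty=p_\infty'$ on $I$, and hence on the whole half-plane. So $g_\infty$ is a rational function. This is impossible, since $|g_\infty(x)|\asymp2^{-x}$ as $x\to+\infty$.

**Step 4: the minimum principle.** Let
$$\mathcal G=\{z:0<x<w,\ |y|<\ell,\ |z|>r\}.$$
For a sufficiently large constant $C$, the function $\phi=C-\log|B|$ is superharmonic and nonnegative on $\mathcal G$, and satisfies
$$\phi\ge\ell\ \text{ on }x=w,\qquad\phi\ge\frac{2Mx}{r^2}-(k+1)\ell\ \text{ on }\mathcal C,\qquad\phi(x_1)\le\ell+O(1).$$

With $\nu=\pi/(2w)$, define
$$P(z)=\Re\big(\nu\cot\nu z\big)=\frac{\nu\sin2\nu x}{\cosh2\nu y-\cos2\nu x},\qquad\omega(z)=\Re\frac{2r}{z+r}+\frac{y^2+1-x^2}{\ell^2}.$$
Both are harmonic near $\overline{\mathcal G}$. The function $P$ vanishes on the vertical sides of $\mathcal G$, equals $x/r^2+O(r)$ on $\mathcal C$, and is $O(e^{-\pi\ell})$ on $|y|=\ell$. The function $\omega$ is nonnegative on $\overline{\mathcal G}$, is at least $1$ on $\mathcal C$ and on $|y|=\ell$, and satisfies $\omega(x_1)\ll1/\ell$.

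Consider the harmonic function
$$h(z)=\frac{\ell x}w+2MP(z)-(k+2)\,\ell\,\omega(z).$$
Since $M\ll\ell$, for large $T$ we have:

- $h\le0$ on $x=0$ and on $|y|=\ell$;
- $h\le\ell$ on $x=w$;
- $h\le2Mx/r^2-(k+1)\ell$ on $\mathcal C$.

Thus $\liminf(\phi-h)\ge0$ at every boundary point, and the minimum principle gives $h\le\phi$ in $\mathcal G$. At $x_1$ this says that
$$2M\nu\cot(\nu x_1)\le\ell\,\frac{w-x_1}w+O(1).$$
Now $\cot(\nu x_1)=\tan(\nu(w-x_1))\ge\nu(w-x_1)$, and $w-x_1\gg1$. Therefore
$$M\le\frac\ell{2w\nu^2}+O(1)=\frac{2w}{\pi^2}\,\ell+O(1).$$
Since $w$ can be taken arbitrarily close to $\frac12$, the lemma follows. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Insert Lemma 7 into (4.4). Since $\eta$ is arbitrary, we obtain for regular $T$
$$|D_k(T)|\le(1+o(1))\,\frac12\sqrt{\frac L2\cdot\frac\ell{\pi^2}}=\Big(\frac1{2\sqrt2\,\pi}+o(1)\Big)\sqrt{L\ell}.$$
The bound extends to all large $T$ because $D_k$ is right-continuous. ∎

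**Proof of Theorem 2.** Apply Lemma 5 at height $T+v$, where $0\le v\le1$, but keep the coordinates $a=b+ic$ centred at height $T$. For all but finitely many $v$,
$$D_k(T+v)=\frac1\pi\sum_{a\in Z_k,\ |c|\le2}\arctan\frac b{v-c}+O(\ell).\tag{6.1}$$
Here the extra terms, those with $|v-c|>1$, contribute $O(\ell)$ by (2.7).

For real $v$, the sum in (6.1) is the imaginary part of
$$\Psi(v)=\sum_{a\in Z_k,\ |c|\le2}\log\Big(1+\frac{ib}{v-c}\Big)=\sum_{a\in Z_k,\ |c|\le2}\int_0^b\frac{i\,du}{v-c+iu}.$$
The last integrand has norm $O(u^{-1/2})$ in the Hardy space $H^2$ of the upper half-plane, so $\Psi\in H^2$. On the real line, $\Im\Psi$ is therefore the Hilbert transform of $\Re\Psi$. By (2.7),
$$\int_{\mathbb R}|\Re\Psi(v)|\,dv=\sum_{|c|\le2}\frac12\int_{\mathbb R}\log\Big(1+\frac{b^2}{v^2}\Big)dv=\pi\sum_{|c|\le2}b\ll\ell.$$
Kolmogorov's weak-type $(1,1)$ inequality for the Hilbert transform now gives $\operatorname{meas}\{v:|\Im\Psi(v)|>V\}\ll\ell/V$.

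With (6.1), this proves the first assertion when $V$ exceeds a large constant times $\ell$. For smaller $V$ it is trivial. Finally, $|D_k|\le L$ on $[T,T+1]$ by Theorem 1, so
$$\int_T^{T+1}|D_k(t)|\,dt\ll\int_0^L\min(1,\ell/V)\,dV\ll\ell^2.\qquad∎$$

**Proof of Corollary 3.** Since $E_k=S+D_k+O(1)$, parts (a)–(c) follow from Theorem 1, using (1.1) for (a).

For (d) we use a theorem of Chirre and Mahatab [5, Theorem 1]; see also [14, Theorem 1.1] with $n=1$. It states that on RH, for large $T$, for $H=1/\ell$ and for either sign,
$$\max_{\sqrt T\le t\le T}\ \pm\frac1H\int_t^{t+H}S(u)\,du\gg\sqrt{\frac{L\log\ell}{\ell}}.$$
By Theorem 2, replacing $S$ by $E_k$ changes each of these averages by $O(\ell^3)$. This proves (d). ∎
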